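\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\bf ON THE LAPLACE OPERATOR WITH A LOCAL\\[1mm]
BOUNDARY CONDITION AND WITHOUT EIGENVALUES}
\end{center}
\begin{center}
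Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Laplace operator is studied on an arbitrary compact connected manifold of dimension $n\ge2$ with boundary, under the local condition $\partial_\nu u+bu=0$. It is shown that the complex coefficient $b$ can be chosen so that every ray except the positive half-axis is a ray of minimal growth, the resolvent is compact, and the spectrum is empty. The coefficient is smooth except at one point and vanishes outside an arbitrarily small part of the boundary. For $n\ge3$ it belongs to $L_p$ for all $p<n-1$. This is sharp, since for $b\in L_{n-1}$ the root functions are complete. All solutions of the corresponding heat equation decay faster than every exponential. With coefficients that are smooth everywhere, the spectrum can be removed from any given left half-plane.
\end{abstract}

\section{Introduction}

The subject of this paper is the boundary value problem
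\begin{equation}\label{1-1}
-\Delta u-\lambda u=f\quad\text{in }M,\qquad \partial_\nu u+b(x)u=0\quad\text{on }\Gamma=\partial M .
\end{equation}
Here $M$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary, for instance a disc or a ball, $\nu$ is the exterior normal, and $b$ is a complex-valued function.

For smooth $b$, problem \eqref{1-1} is elliptic with parameter in the sense of Agmon \cite{agmon} and Agranovich--Vishik \cite{av} on every ray except the positive half-axis. This condition, like the more general $N$-ellipticity of Denk, Mennicken and Volevich \cite{dmv}, concerns principal symbols only and does not involve $b$. The classical theory draws two conclusions about the operator $L_b$ of the problem. First, on each of these rays
\begin{equation}\label{1-2}
\|(L_b-\lambda)^{-1}\|\le C|\lambda|^{-1}\qquad(|\lambda|\text{ large}).
\end{equation}
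Second, there are infinitely many eigenvalues, and the root functions are complete. Since the work of Keldysh and Agmon, statements of the second kind have been a main purpose of estimates of the first kind.

Our aim is to show that the second conclusion can fail entirely, while the first remains true, as soon as $b$ may be unbounded near a single point. On every $M$ we construct such a $b$ for which $L_b$ has compact resolvent, satisfies \eqref{1-2} on all these rays, and has no spectrum (Theorem \ref{main}). For $n\ge3$ this determines the exact threshold in the Lebesgue scale. If $b\in L_{n-1}(\Gamma)$, the root functions are complete, whereas for $p<n-1$ an arbitrarily small $b\in L_p(\Gamma)$ can remove all Neumann eigenvalues. Within the classical theory itself we obtain smooth coefficients for which all eigenvalues have arbitrarily large real part (Theorem \ref{smooth}).

Elliptic operators with empty spectrum and without rays of minimal growth were found by Seeley \cite{seeley}. Abstract perturbations of self-adjoint operators with empty spectrum are discussed in \cite{gk} and \cite{by}. For \eqref{1-1} with constant complex $b$, the root functions even form an Abel basis \cite{bkl}. Biyarov \cite{bi23} records as open the question whether the Laplacian has any well-posed problem with a Volterra inverse, that is, a compact quasinilpotent one, even among the non-local problems of the kind introduced by Vishik \cite{vishik}. He proves non-existence under a Schatten class condition. Theorem \ref{main} gives such a problem with a local boundary condition. In particular, the unconditional non-existence assertion for the disc in the earlier preprint \cite{bi16} cannot hold.

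The proof moves the eigenvalues to infinity one at a time. In Section 3 we perturb the problem slightly, so that one boundary point acquires positive capacity. In Section 4 we show that a finite network attached to this point can be imitated by a smooth coefficient $b$. In Section 5 we design a network which shifts a given eigenvalue by a fixed amount, however weak the coupling is, and keeps the numerical range in prescribed sectors. Section 6 contains the iteration. Several known ideas enter: the ground state representation of non-local forms (see \cite{fs}), convergence of forms in the manner of Mosco \cite{mosco}, Colin de Verdi\`ere's imitation of graphs by Laplacians \cite{cdv}, and pole placement by dynamic compensators \cite{bp}. Consequences for the heat equation and for $N$-elliptic pencils are given in the Appendix.

\section{Sectorial boundary conditions}

We write $H=L_2(M)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and $k=n-1$.

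\begin{definition}
Let $x^0\in\Gamma$ and $b\in C^\infty(\Gamma\setminus\{x^0\})$. By $\cD_b$ we denote the set of all $u\in C^\infty(\overline M)$ which vanish near $x^0$ and satisfy $\partial_\nu u+bu=0$. We call $b$ \emph{sectorial} if for every $\theta\in(0,\pi/2)$ there is a real $c$ with
\begin{equation}\label{2-1}
\big|\arg\big((-\Delta+c)u,u\big)\big|\le\theta\qquad(0\ne u\in\cD_b).
\end{equation}
In this case $L_b$ is the Friedrichs extension of $-\Delta|_{\cD_b}$ (\cite{kato}, Section VI.2.3).
\end{definition}

The numerical range of $L_b$ lies in the same closed sectors, so \eqref{1-2} holds on every ray except the positive half-axis. If $b\in C^\infty(\Gamma)$, then $\cD_b$ is dense in $H^1(M)$, because a point has zero capacity for $n\ge2$. In that case $L_b$ is the usual Robin Laplacian.

We fix $x^0\in\Gamma$, a neighbourhood $\Gamma_0\subset\Gamma$ of $x^0$, and numbers $\eps>0$ and $\theta_1\in(0,\pi/2)$. If $n\ge3$, we also fix $p_0\in[1,n-1)$.

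\begin{theorem}\label{main}
There is a sectorial $b\in C^\infty(\Gamma\setminus\{x^0\})$, equal to zero outside $\Gamma_0$, with the following properties.

{\rm a)} Inequality \eqref{2-1} holds with $\theta=\theta_1$ and $c=\eps$.

{\rm b)} For every $\lambda\in\C$ the operator $L_b-\lambda$ has a compact inverse. Away from $x^0$, the functions in its domain are of class $H^2$ and satisfy $\partial_\nu u+bu=0$.

{\rm c)} If $n\ge3$, then $b\in L_p(\Gamma)$ for all $p<n-1$, and $\|b\|_{L_{p_0}}<\eps$.
\end{theorem}

\begin{theorem}\label{smooth}
For every $R$ there is a $b\in C_0^\infty(\Gamma_0)$ with property {\rm a)}, and with $\|b\|_{L_{p_0}}<\eps$ if $n\ge3$, such that $L_b$ has no spectrum in the half-plane $\Re\lambda\le R$.
\end{theorem}

\begin{remark}
a) The exponent $n-1$ cannot be reached. Let $n\ge3$ and $b\in L_{n-1}(\Gamma)$. By the Sobolev trace inequality and approximation by bounded functions, the form $\int_\Gamma b|u|^2$ is compact on $H^1(M)$. Hence, for large $c$, we have $(L_b+c)^{-1}=(I+K)^{-1}(L_0+c)^{-1}$ in $H^1(M)$, where $L_0$ is the Neumann Laplacian and $K$ is compact. By Keldysh's theorem (\cite{gk}, Section V.8) the root functions are complete.

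b) The coefficient cannot be real, as $L_b$ would then be self-adjoint. One may regard \eqref{1-1} as two real equations which are coupled only on $\Gamma_0$.

c) After multiplication by a function which is sufficiently flat at $x^0$ and positive elsewhere, the boundary operator has coefficients in $C^\infty(\Gamma)$. It satisfies the Shapiro--Lopatinskii condition at every point except $x^0$.
\end{remark}

The proofs use sesquilinear forms. For $\theta\in(0,\pi/2)$ put
\[ [\lambda]_\theta=\Re\lambda\,\sin\theta-|\Im\lambda|\cos\theta .\]
This function is positively homogeneous and superadditive, it satisfies $|[\lambda]_\theta|\le|\lambda|$, and it is positive exactly in the open sector $|\arg\lambda|<\theta$. Let $\Sigma$ be a finite list of pairs $(\theta_i,c_i)$ which begins with $(\theta_1,0)$, and let $d_\Sigma(\lambda)=\min_i[\lambda+c_i]_{\theta_i}$.

\begin{definition}
Let $\fa$ be a bounded form on a Hilbert space $V$, and let $\iota:V\to H\oplus\C^N$, $N\ge0$, be compact but not necessarily injective. We call $\fa$ \emph{$\Sigma$-coercive} if there is a $c>0$ with
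\[ [\fa(U)+c_i\|\iota U\|^2]_{\theta_i}\ge c\|U\|_V^2\qquad\text{for all $i$ and all $U\in V$}.\]
The compact operator $T(\fa)$ is then defined by $T(\fa)h=\iota U$, where $\fa(U,\cdot)=(h,\iota\,\cdot)$. The \emph{eigenvalues} of $\fa$ are the reciprocals of the non-zero eigenvalues of $T(\fa)$. Their number in a set $S$, with algebraic multiplicities, is $\cN(S,\fa)$.
\end{definition}

All eigenvalues satisfy $d_\Sigma(\lambda)>0$. We call $b\in C^\infty(\Gamma)$ \emph{admissible} if
\[ \fa_b(u)=\|\nabla u\|^2+\eps\|u\|^2+\int_\Gamma b|u|^2 \]
is $\Sigma$-coercive on $H^1(M)\subset H$. Then $T(\fa_b)=(L_b+\eps)^{-1}$.

For forms $\fa_m$ on spaces $V_m\subset H$ we write $\fa_m\Rightarrow\fa$ if
\begin{equation}\label{2-2}
\|T(\fa_m)-I_mT(\fa)I_m^*\|\to0,\qquad I_m(u,z)=u+\sum_{j=1}^Nz_je_{j,m},
\end{equation}
where $e_{1,m},\dots,e_{N,m}\in H$ are orthonormal and tend weakly to zero as $m\to\infty$. Since $\|I_mh\|\to\|h\|$ for every $h$, there are unitary operators $\tilde I_m$ with $\tilde I_m-I_m\to0$ strongly. As $T(\fa)$ is compact, they can replace $I_m$ in \eqref{2-2}. The continuity of finite systems of eigenvalues (\cite{kato}, Section IV.3.5) now shows that each eigenvalue of $\fa$ is a limit of eigenvalues of $\fa_m$, and that
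\begin{equation}\label{2-3}
\cN(S,\fa_m)\le\cN(S,\fa)\qquad(S\subset\C\text{ compact},\ m\ge m(S)).
\end{equation}

\begin{lemma}\label{conv}
Let $\fa_m=\fe_m+\fp_m$ and $\fa=\fe+\fp$, where $\fe_m,\fe\ge0$ and the squared norms of $V_m$ and $V$ are $\fe_m(u)+\|u\|^2$ and $\fe(U)+\|\iota U\|^2$. Suppose that a linear notion of convergence $u_m\to U\in V$, inherited by subsequences, is given for sequences with bounded norms $\|u_m\|_{V_m}$. Assume that:

{\rm (i)} every such sequence has a convergent subsequence;

{\rm (ii)} if $u_m\to U$, then $\|u_m-I_m\iota U\|\to0$, $\fp_m(u_m)\to\fp(U)$ and $\fe(U)\le\liminf\fe_m(u_m)$;

{\rm (iii)} for all $U$ in a dense subset of $V$ there are $u_m\to U$ with $\fe_m(u_m)\to\fe(U)$.

\noindent If $\fa$ is $\Sigma$-coercive, then so is $\fa_m$ for large $m$, and $\fa_m\Rightarrow\fa$.
\end{lemma}

\begin{proof}
Suppose that along a subsequence $\|u_m\|_{V_m}=1$ and $[\fa_m(u_m)+c_i\|u_m\|^2]_{\theta_i}\le o(1)$. We may assume $u_m\to U$, and (ii) gives $U=0$. Then $\|u_m\|$ and $\fp_m(u_m)$ tend to zero. Hence so does $\fe_m(u_m)$, a contradiction. Thus the $\fa_m$ are uniformly $\Sigma$-coercive for large $m$.

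Let $\|h_m\|\le1$ and $u_m=T(\fa_m)h_m$. Passing to a subsequence, we have $u_m\to U$ and $I_m^*h_m\rightharpoonup h$. Take $u_m'\to U'$ as in (iii). We apply the inequality in (ii) to $u_m'+tu_m$ and let $t\in\C$ tend to zero. This gives $\fe_m(u_m,u_m')\to\fe(U,U')$. The same holds for $\fp_m$ by polarization. Therefore $\fa(U,U')=(h,\iota U')$, so that $\iota U=T(\fa)h=\lim T(\fa)I_m^*h_m$. By (ii) this proves \eqref{2-2}.
\end{proof}

\section{The basic weighted estimate}

We embed $M$ isometrically in a Euclidean space and use its distance $|x-y|$ and its balls $B(y,r)$. The sign $\approx$ denotes a two-sided estimate, and $f_S$ is the mean value of $f$ over $S\subset\Gamma$.

Let $P$ be the operator of harmonic extension and $\Lambda=\partial_\nu P$. We recall some classical facts (see, e.g., \cite{taylor}, Chapter 7). The operator $P:L_2(\Gamma)\to H$ is bounded and injective. Its kernel is $\approx\operatorname{dist}(x,\Gamma)|x-y|^{-n}$. The operator $\Lambda$ is a symmetric pseudodifferential operator with principal symbol $|\xi|$, and $\Lambda1=0$. Off the diagonal its kernel is $-J(x,y)$, where $J>0$ by Hopf's lemma, and
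\begin{equation}\label{3-1}
J(x,y)\approx|x-y|^{-n},\qquad |x-y|^nJ(x,y)\to c_n>0\quad(|x-y|\to0).
\end{equation}
If $\phi$ is supported in $\Gamma\cap B(y,r)$ and $|\nabla^i\phi|\le r^{-i}$ for $i\le n+2$, then the symbol and kernel estimates give
\begin{equation}\label{3-2}
|\Lambda\phi(x)|\le Cr^k(r+|x-y|)^{-n}.
\end{equation}

For a weight $\ph\ge0$ on $\Gamma$ we set
\[ E_\ph(f)=\frac12\int_\Gamma\!\int_\Gamma J(x,y)\ph(x)\ph(y)|f(x)-f(y)|^2\,dx\,dy .\]
For smooth $f$, the value of $\Lambda(|f-f(x)|^2)$ at $x$ is $-\int J(x,y)|f(x)-f(y)|^2dy$. Integration in $x$ gives the Douglas formula $\|\nabla Pf\|^2=E_1(f)$. We combine it with the identity
\begin{multline*}
|\ph(x)f(x)-\ph(y)f(y)|^2-\ph(x)\ph(y)|f(x)-f(y)|^2\\
=(\ph(x)-\ph(y))\big(\ph(x)|f(x)|^2-\ph(y)|f(y)|^2\big).
\end{multline*}
Let $\ph\in C^1(\Gamma)$ be positive, with $\Lambda\ph$ bounded. Every $u\in H^1(M)$ has a unique representation $u=u_0+P(\ph f)$ with $u_0\in H^1_0(M)$ and $f\in H^{1/2}(\Gamma)$. We obtain the ground state representation
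\begin{equation}\label{3-3}
\|\nabla u\|^2-\int_\Gamma\frac{\Lambda\ph}{\ph}\,|u|^2=\|\nabla u_0\|^2+E_\ph(f).
\end{equation}
We also note that, by Jensen's inequality,
\begin{equation}\label{3-4}
|S|\int_\Gamma\ph(x)\,\inf_{y\in S}\big(J(x,y)\ph(y)\big)\,|f(x)-f_S|^2dx\le2E_\ph(f).
\end{equation}

Now we take a point of $\Gamma$ as the origin and put
\[ \sigma=\frac n2-\frac34,\qquad \ph_\kappa=1+\kappa|x|^{-\sigma}\quad(0<\kappa\le1),\qquad A_r=\{x\in\Gamma:r\le|x|<2r\}.\]
Since $2\sigma=k-\frac12$, we have $\ph_\kappa\in L_2(\Gamma)$. Fix $r_0>0$ such that $|A_r|\approx r^k$ for $r\le r_0$.

\begin{lemma}\label{hardy}
Let $0<d\le r_0$, and let $\ph\ge\kappa|x|^{-\sigma}$ for $|x|\ge d$. Then, with $C$ independent of $\kappa$, $d$, $\ph$ and $f$,
\begin{align}
\kappa^2|f_{A_r}-f_{A_d}|^2&\le Cr^{1/2}E_\ph(f)&&(d\le r\le r_0),\label{3-5}\\
\int_{d\le|x|\le r}\kappa^2|x|^{-2\sigma}|f-f_{A_d}|^2dx&\le Cr\,E_\ph(f)&&(r\ge d).\label{3-6}
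\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{3-4} with $S=A_r$ gives
\[ \kappa^2\int_{\max(d,r/2)\le|x|<2r}|f-f_{A_r}|^2dx\le Cr^{2\sigma+1}E_\ph(f)=Cr^{k+1/2}E_\ph(f).\]
For $r=r_0$ the region $|x|\ge2r_0$ may be included in the integral. In particular, $\kappa|f_{A_{r'}}-f_{A_r}|\le Cr^{1/4}E_\ph(f)^{1/2}$ for $\max(d,r/2)\le r'\le r$. Summation over dyadic scales gives first \eqref{3-5} and then \eqref{3-6}.
\end{proof}

Let $V_\kappa$ consist of all $u=u_0+P(\ph_\kappa f)$ with $u_0\in H_0^1(M)$ and $E_{\ph_\kappa}(f)<\infty$. Its squared norm is $\fe_\kappa(u)+\|u\|^2$, where
\[ \fe_\kappa(u)=\|\nabla u_0\|^2+E_{\ph_\kappa}(f).\]
On $\Gamma$ we write $u$ for $\ph_\kappa f$. By \eqref{3-5} the limit
\[ \tau(u)=\tau(f)=\lim_{d\to0}f_{A_d}\]
exists. Lemma \ref{hardy} remains true for $\ph=\ph_\kappa$ and $d=0$, with $\tau(f)$ in place of $f_{A_d}$.

\begin{lemma}\label{space}
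$V_\kappa$ is a Hilbert space, compactly embedded in $H$. The maps $\tau$ and $u\mapsto u|_\Gamma\in L_2(\Gamma)$ are continuous. The elements for which $f$ is constant near the origin are dense.
\end{lemma}

\begin{proof}
Here constants may depend on $\kappa$. By \eqref{3-6}, $\|u-\tau(u)P\ph_\kappa\|^2\le C\fe_\kappa(u)$, and both continuity statements follow. Bounded sets of $V_\kappa$ have precompact traces in $L_2(\Gamma)$: use \eqref{3-6} near the origin and the compactness of $H^{1/2}\subset L_2$ elsewhere. This gives the compact embedding and, with Fatou's lemma, completeness.

For the last statement we may assume $u_0=0$ and $\tau(f)=0$. Let $\chi_r$ be a standard cut-off function, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. For $|x|\le2r$ we have
\[ \int_\Gamma J(x,y)\min(1,|x-y|^2r^{-2})\ph_\kappa(y)\,dy\le Cr^{-1}|x|^{-\sigma},\]
as one sees by treating $|y|\ge|x|/2$ and $|y|<|x|/2$ separately. Hence, by \eqref{3-6},
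\[ E_{\ph_\kappa}(\chi_rf)\le2E_{\ph_\kappa}(f)+\frac Cr\int_{|x|\le2r}|x|^{-2\sigma}|f|^2dx\le CE_{\ph_\kappa}(f).\]
So $P(\ph_\kappa\chi_rf)$ is bounded in $V_\kappa$ and tends to zero in $H$ as $r\to0$. It therefore tends to zero weakly in $V_\kappa$, and a weakly dense subspace is dense.
\end{proof}

Until the end of Section 4, $b$ is an admissible coefficient which vanishes on $\Gamma\cap B$, where $B$ is a ball centred at the origin. Fix $\chi\in C_0^\infty(\Gamma\cap B)$ with $0\le\chi\le1$ and $\chi=1$ near the origin. For $v\in C_0^\infty(\Gamma\cap B\setminus\{0\})$ we define on $V_\kappa$
\[ \fa_{\kappa,v}(u)=\fe_\kappa(u)+\eps\|u\|^2+\int_\Gamma\beta|u|^2,\qquad \beta=b+v+(1-\chi)\frac{\Lambda\ph_\kappa}{\ph_\kappa}.\]
The function $\beta$ is smooth and vanishes near the origin.

\begin{lemma}\label{kappa}
The form $\fa_{\kappa,0}$ is $\Sigma$-coercive for small $\kappa$, and $\fa_{\kappa,0}\Rightarrow\fa_b$ as $\kappa\to0$.
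\end{lemma}

\begin{proof}
We use Lemma \ref{conv} with $N=0$ and $\fe(u)=\|\nabla u\|^2$. Convergence means weak convergence of $u_0$ in $H_0^1$ and of $f$ in $H^{1/2}$.

Take a bounded sequence with $\kappa\to0$. Since $E_1\le E_{\ph_\kappa}$, the functions $\tilde f=f-f_\Gamma$ are bounded in $H^{1/2}$. By \eqref{3-5}, $\limsup\kappa|\tau(\tilde f)|\le Cr^{1/4}$ for every small $r$, so $\kappa\tau(\tilde f)\to0$. By \eqref{3-6},
\[ \|\kappa|x|^{-\sigma}\tilde f\|_{L_2(\Gamma)}\le C\big(r^{1/2}+\kappa|\tau(\tilde f)|+\kappa r^{-\sigma}\big),\]
so this norm tends to zero as well. As $u$ is bounded in $H$ and $P\ph_\kappa\ge1$, the means $f_\Gamma$ are bounded. Thus $f$ is bounded in $H^{1/2}$, and $\ph_\kappa f-f\to0$ in $L_2(\Gamma)$. Since $\beta\to b$ uniformly, (i) and (ii) follow. For smooth $f$ we have $E_{\ph_\kappa}(f)\to E_1(f)$ by dominated convergence, which is (iii).
\end{proof}

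For $\fa=\fa_{\kappa,v}+t|\tau|^2$, with $v$ and $t$ small, we define $h_\lambda\in V_\kappa$ and the \emph{Weyl function} $W$ by
\[ \fa(h_\lambda,u)-\lambda(h_\lambda,u)=\overline{\tau(u)}\quad(u\in V_\kappa),\qquad W(\lambda)=\tau(h_\lambda).\]
Both are meromorphic in $\C$. The next statement says that every eigenvalue can be made visible from the origin.

\begin{proposition}\label{visible}
Let $\fa_{\kappa,0}$ be $\Sigma$-coercive and have an eigenvalue in an open disc $D$. Then there are $v$ and $t>0$, with $\sup|v|+t$ arbitrarily small, such that all poles of $W$ are simple and at least one of them lies in $D$.
\end{proposition}

\begin{proof}
If $u'\in C^\infty(\overline M)$ vanishes near the origin, then for all $u\in V_\kappa$
\[ \fa_{\kappa,v}(u,u')=\int_M(\nabla u\cdot\nabla\overline{u'}+\eps u\overline{u'})+\int_\Gamma\Big(\beta-\frac{\Lambda\ph_\kappa}{\ph_\kappa}\Big)u\overline{u'} .\]
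Indeed, if $f$ vanishes near the origin, this is the computation leading to \eqref{3-3}. If $u=P(\ph_\kappa f)$ and $f$ is supported away from the support of $u'$, both $\fe_\kappa(u,u')$ and the gradient term equal $-\iint J(x,y)u(x)\overline{u'(y)}\,dx\,dy$. Hence eigenfunctions and the functions $h_\lambda$ solve a regular Robin problem away from the origin, and they are smooth there. By unique continuation from Cauchy data \cite{aronszajn}, none of them vanishes on an open subset of $\Gamma$.

We may assume that there is no eigenvalue on $\partial D$. Let $t=0$, and suppose that $W$ is holomorphic in $D$ for all small $v$. We denote by a dot the derivative with respect to $v$ in a direction $\dot v$. The bilinear form $\fa(u,\overline{u'})$ is symmetric, so
\begin{equation}\label{3-7}
\fa(\dot h_\lambda,\bar u)-\lambda(\dot h_\lambda,\bar u)=-\int_\Gamma\dot v\,h_\lambda u,\qquad \dot W(\lambda)=-\int_\Gamma\dot v\,h_\lambda^2 .
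\end{equation}
The difference quotients converge uniformly on $\partial D$, so $\dot W$ is holomorphic in $D$. If $h_\lambda$ had a pole in $D$, its leading Laurent coefficient would be an eigenfunction $u$. For a direction with $\int\dot vu^2\ne0$, the function $\dot W$ would then have a pole. Thus $h_\lambda$ is holomorphic in $D$ for all small $v$, and hence so is $\dot h_\lambda$.

Now let $v=0$, and let $\lambda\in D$ be an eigenvalue with eigenfunction $u$. By symmetry, the left-hand side of the first equation in \eqref{3-7} is zero. Hence $h_\lambda u=0$ on $\Gamma\cap B\setminus\{0\}$, which is impossible by the first paragraph.

So for some arbitrarily small $v$ the function $W$ has a pole in $D$. Adding $t|\tau|^2$ replaces $W$ by $W/(1+tW)$. For small $t>0$ this function has a pole in $D$. All its poles are simple unless $-1/t$ is one of the countably many critical values of $W$.
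\end{proof}

\section{The network construction}

\begin{definition}
A \emph{network} is a form $\fn(z)=\sum n_{ij}z_j\bar z_i$ in finitely many variables $z_0,z_1,\dots$, with $n_{ij}=n_{ji}$. The diagonal entries are arbitrary complex numbers. The other entries are real and non-positive, and the non-zero ones are the edges of a tree. Some $N$ of the nodes are declared \emph{massive}, and $z'\in\C^N$ denotes the corresponding part of $z$.
\end{definition}

We attach a network to $\fa=\fa_{\kappa,v}+t|\tau|^2$, with coupling constant $g>0$, by setting
\begin{equation}\label{4-1}
\fb(u,z)=\fa(u)+\fn(z)-2g\Re\big(\tau(u)\bar z_0\big),\qquad \iota(u,z)=(u,z')\in H\oplus\C^N .
\end{equation}

\begin{theorem}\label{real}
If $\fb$ is $\Sigma$-coercive, there are admissible $b_m$ with $b_m-b\in C_0^\infty(\Gamma\cap B)$ and $\fa_{b_m}\Rightarrow\fb$, where the supports of the functions $e_{j,m}$ shrink to the origin. If $n\ge3$ and $p\in[1,k)$ is given, one can also achieve
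\begin{equation}\label{4-2}
\limsup_{m\to\infty}\|b_m-b-v\|_{L_p}\le C_p\big\|\kappa|x|^{-\sigma-1}/\ph_\kappa\big\|_{L_p},
\end{equation}
with $C_p$ independent of $\kappa$ and $\fb$.
\end{theorem}

The function on the right of \eqref{4-2} is at most $|x|^{-1}\in L_p(\Gamma)$. By dominated convergence its norm tends to zero as $\kappa\to0$.

\begin{proof}
\emph{Reduction to special forms.} It suffices to treat forms $\fb=\fe+\fp$ with
\begin{align}
\fe(u,z)&=\fe_\kappa(u)+\sum_j\alpha_j|z_j-\tau(u)|^2+\sum_{i<j}\frac{\alpha_i\alpha_j}{|q_i-q_j|^n}|z_i-z_j|^2,\label{4-3}\\
\fp(u,z)&=\eps\|\iota(u,z)\|^2+\int_\Gamma\beta|u|^2+v_*|\tau(u)|^2+\sum_jv_j|z_j|^2.\notag
\end{align}
Here $\alpha_j>0$, the $q_j$ are distinct real numbers, and $v_*,v_j\in\C$. Indeed, we show that \eqref{4-1} is a norm limit of such forms, so that a diagonal sequence gives the theorem.

Take $0$ as the root of the tree, and number the nodes so that the parent $j^-$ of $j$ is smaller than $j$. For small $\eta>0$ put
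\[ \alpha_0=g,\quad q_0=0,\qquad \alpha_j=\eta^{2^j},\quad q_j=q_{j^-}+\big(\alpha_j\alpha_{j^-}/|n_{jj^-}|\big)^{1/n}\quad(j\ge1).\]
The length $q_j-q_{j^-}$ is a constant times a power of $\eta$, and the exponent increases strictly with $j$. Thus $|q_i-q_j|\sim q_l-q_{l^-}$ as $\eta\to0$, where $(l^-,l)$ is the edge with the smallest $l$ on the path from $i$ to $j$. The node $l^-$ is the point of this path nearest to the root. Hence $\alpha_i\alpha_j=o(\alpha_l\alpha_{l^-})$ unless $\{i,j\}=\{l,l^-\}$. It follows that $\alpha_i\alpha_j|q_i-q_j|^{-n}\to-n_{ij}$ for $i\ne j$. Moreover $\alpha_j\to0$ for $j\ge1$, and the diagonal terms are matched by the choice of $v_*$ and $v_j$.

\smallskip
\emph{The weight.} Let $d\to0$. Constants may depend on $\kappa$ and $\fb$ unless the contrary is stated. Fix $s\in(0,1)$, with $3sp<k-p$ if $n\ge3$. Let $\Psi$ be smooth on $(0,\infty)$, with $0<\Psi\le1$, $\Psi(r)=r^{1+s+\sigma}$ for $r\le\frac12$, and $\Psi(r)=1$ for $r\ge1$. We define $\psi$, $a$ and $\ell$ by
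\[ \psi(x)=\Psi(|x|/d)\,\ph_\kappa(x),\qquad a\int_\Gamma J(0,y)\psi(y)\,dy=1,\qquad \ell^n=c_na^2 .\]
For $|x|\le d$ we have $\psi\approx d^{-\sigma}(|x|/d)^{1+s}$. Hence $a\approx d^{1+\sigma}$ and $\ell\approx d^{1+1/(2n)}=o(d)$.

Let $y_j$ be the point with parameter $\ell q_j$ on a fixed unit speed curve in $\Gamma$ which passes through the origin at parameter $0$. Put
\[ \Phi_j(x)=\text{const}\cdot(w_j^2+|x-y_j|^2)^{-(k+s)/2},\qquad\int_\Gamma\Phi_j=\alpha_ja,\qquad \ph=\psi+\sum_j\Phi_j .\]
Thus $\Phi_j\approx aw_j^s(w_j+|x-y_j|)^{-k-s}$, and $\|P\Phi_j\|^2\le C\|\Phi_j\|_{L_2}^2\le C\ell^nw_j^{-k}$.

If $j$ is not massive, we take $w_j=\ell^{1+1/(2k)}$, so that $\|P\Phi_j\|\to0$. If $j$ is massive, we choose $w_j\in(0,\ell)$ with $\|P\Phi_j\|=1$. This is possible by continuity: the norm is small for $w_j=\ell$, and it tends to infinity as $w_j\to0$ because the Poisson kernel is not in $H$. In both cases $w_j=o(\ell)$. If $n\ge3$, then also $w_j\ge d^4$ for small $d$. For massive $j$ this follows from $1=\|P\Phi_j\|^2\ge ca^2w_j^{2-n}$.

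Put $X_j^R=\Gamma\cap B(y_j,Rw_j)$ and $Y^R=\{y\in\Gamma:d/R<|y|<Rd\}$ for $R\ge1$. Direct integration gives
\begin{equation}\label{4-4}
\frac1{\alpha_ja}\int_{X_j^R}\Phi_j\ge1-CR^{-s},\qquad a\int_{Y^R}J(0,y)\psi(y)\,dy\ge1-CR^{-s}.
\end{equation}
By \eqref{3-1} we have, uniformly for fixed $R$ and $i\ne j$,
\begin{equation}\label{4-5}
\frac{J(x,y)}{J(0,y)}\to1\quad(|x|\le C\ell,\ y\in Y^R),\qquad a^2J\to|q_i-q_j|^{-n}\ \text{ on }X_i^R\times X_j^R .
\end{equation}

Fix $c_*>0$ so small that the balls $S_j=B(y_j,c_*\ell)$ remain disjoint when tripled. We claim that $\|P\Phi_j\|_{L_2(M\setminus S_j)}^2\le Ca^2\ell^{-k}\to0$. For the part of $\Phi_j$ outside $\frac12S_j$ this follows from its norm in $L_2(\Gamma)$. The Poisson integral of the other part is at most $Ca|x-y_j|^{-k}$ outside $S_j$, which gives the same bound. For massive $j$ let $e_j$ be the normalized restriction of $P\Phi_j$ to $S_j$. These functions are orthonormal, and $\|e_j-P\Phi_j\|\to0$.

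\smallskip
\emph{The coefficient.} With $X_j=X_j^1$ we define
\[ b_d=b+v-\chi\frac{\Lambda\ph}{\ph}+\frac1{\ph^2}\Big(v_*\frac{1_{A_d}}{|A_d|}+\sum_jv_j\frac{1_{X_j}}{|X_j|}\Big).\]
We decompose $\Phi_j$, $\psi$ and $\psi-1$ into dyadic pieces and apply \eqref{3-2}. For small $d$ this gives, respectively,
\[ |\Lambda\Phi_j|\le Ca(w_j+|x-y_j|)^{-n},\qquad|\Lambda\psi|\le Cd^{-\sigma-1},\qquad|\Lambda\psi|\le C'\kappa|x|^{-\sigma-1},\]
where $C'$ is independent of $\kappa$ and $\fb$. In particular $b_d$ is bounded. By \eqref{3-3}, $\fa_{b_d}=\fe_d+\fp_d$, where for $u=u_0+P(\ph f)$
\begin{align*}
\fe_d(u)&=\|\nabla u_0\|^2+E_\ph(f),\\
\fp_d(u)&=\eps\|u\|^2+\int_\Gamma\beta_d|u|^2+v_*(|f|^2)_{A_d}+\sum_jv_j(|f|^2)_{X_j}.
\end{align*}
Here $\beta_d=b+v+(1-\chi)\Lambda\ph/\ph$ vanishes in a fixed neighbourhood of the origin and tends uniformly to $\beta$.

Let $n\ge3$. For $|x|\ge d$ we have $a|x|^{-n}\le Cd^{1/2}|x|^{-\sigma-1}$. So for small $d$ the bound $|\Lambda\ph|/\ph\le2C'\kappa|x|^{-\sigma-1}/\ph_\kappa$ holds there. For $|x|<d$,
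\[ \frac{|\Lambda\ph|}{\ph}\le\frac{|\Lambda\psi|}{\psi}+\sum_j\frac{|\Lambda\Phi_j|}{\Phi_j}\le Cd^s|x|^{-1-s}+C\sum_jw_j^{-s}|x-y_j|^{s-1}.\]
The integral of the $p$-th power over this region is $O(d^{k-p-3sp})$, which tends to zero. The last term of $b_d$ is $O(d^{-1})$ on $A_d$ and $O(\ell^{-1})$ on $X_j$, so it also tends to zero in $L_p$. This proves \eqref{4-2} for $b_d$.

For fixed $d$ and any $n$, we can approximate $b_d-b$ by functions from $C_0^\infty(\Gamma\cap B)$ in $L_{2k}(\Gamma)$. The forms then converge in norm on $H^1(M)$. It therefore remains to verify the hypotheses of Lemma \ref{conv} for $\fa_{b_d}$ and $\fb$.

\smallskip
\emph{Conditions {\rm(i)} and {\rm(ii)}.} Let $u_d=u_{0,d}+P(\ph f_d)$, and put $\tau_d=(f_d)_{A_d}$ and $z_{j,d}=(f_d)_{X_j}$. We say that a bounded sequence $u_d$ converges to $U=(u_0+P(\ph_\kappa f),z)$ if $u_{0,d}\rightharpoonup u_0$ in $H_0^1$, $f_d\to f$ in $L_{2,\rm loc}(\Gamma\setminus\{0\})$, and $z_{j,d}\to z_j$.

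Let $\fe_d(u_d)\le C$. Inequality \eqref{3-4} with $S=A_d$, used for $|x|<d$, and inequality \eqref{3-6} give
\begin{equation}\label{4-6}
\int_{|x|\le r}\psi^2|f_d-\tau_d|^2\le Cr\quad(r\ge d),\qquad |z_{j,d}-\tau_d|\le C .
\end{equation}
With $S=X_j$, inequality \eqref{3-4} gives
\begin{equation}\label{4-7}
\int_\Gamma a(w_j+|x-y_j|)^{-n}\,\Phi_j\,|f_d-z_{j,d}|^2dx\le C .
\end{equation}
Hence $\|\Phi_j(f_d-z_{j,d})\|_{L_2}^2\le Cw_j^s$, and
\begin{equation}\label{4-8}
\ph f_d=\psi f_d+\sum_jz_{j,d}\Phi_j+o(1)\quad\text{in }L_2(\Gamma).
\end{equation}
For fixed $R$, \eqref{4-6} and \eqref{4-7} also show that
\begin{equation}\label{4-9}
(|f_d-\tau_d|^2)_{Y^R}\le C_Rd^{1/2}\to0,\qquad(|f_d-z_{j,d}|^2)_{X_j^R}\le C_R(w_j/\ell)^n\to0 .
\end{equation}

By \eqref{4-6} and \eqref{4-8}, $u_d-\tau_dP\ph$ is bounded in $H$. Since $\|P\ph\|\approx1$, the sequence $u_d$ is bounded in $H$ if and only if $\tau_d$ is bounded. In that case the $z_{j,d}$ are bounded, and $f_d$ is bounded in $H^{1/2}_{\rm loc}(\Gamma\setminus\{0\})$. Together with Fatou's lemma this proves (i).

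Let $u_d\to U$. Then $\tau_d\to\tau(f)$ by \eqref{3-5}, and $\psi f_d\to\ph_\kappa f$ in $L_2(\Gamma)$ by \eqref{4-6}. The first two assertions of (ii) now follow from \eqref{4-8} and \eqref{4-9}. For the third, we restrict the integral $E_\ph(f_d)$ to the disjoint sets
\[ \{|x|,|y|>1/R\},\qquad X_j^R\times Y^R,\qquad Y^R\times X_j^R,\qquad X_i^R\times X_j^R\quad(i\ne j).\]
On the first set we use Fatou's lemma. On the others we replace $\ph$ by the smaller function $\Phi_j$ on $X_j^R$ and by $\psi$ on $Y^R$. For fixed $R$ the resulting measures are comparable to normalized surface measure. So, by \eqref{4-9}, $f_d$ may be replaced there by the constants $z_j$ and $\tau(f)$, with error $o(1)$. We apply \eqref{4-4} and \eqref{4-5} and let $R\to\infty$. This gives $\liminf\fe_d(u_d)\ge\fe(U)$.

\smallskip
\emph{Condition {\rm(iii)}.} By Lemma \ref{space} we may assume that $f$ equals a constant $\tau$ near the origin. Choose $\Theta$ supported in $\bigcup3S_j$, with $\Theta=z_j-\tau$ on $2S_j$ and
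\[ |\Theta(x)-\Theta(y)|\le C\min(1,|x-y|/\ell).\]
Put $f_d=f+\Theta$ and $u_{0,d}=u_0$. We have $\ph\to\ph_\kappa$ in $L_1(\Gamma)$, and uniformly away from the origin. Hence $E_\ph(f)\to E_{\ph_\kappa}(f)$, and the mixed term $E_\ph(f,\Theta)$ tends to zero.

To compute $E_\ph(\Theta)$, write $\ph=\ph'+\ph''$ with $\ph'=\sum1_{S_j}\Phi_j$. Since $w_j=o(\ell)$, $\ell=o(d)$ and $a\ell^{-k}\approx\ell/a$, we have
\begin{equation}\label{4-10}
\ph''-\psi=o(\ell/a)\ \text{ on }\Gamma,\qquad\psi=o(\ell/a)\ \text{ for }|x|\le C\ell .
\end{equation}
Moreover, $\int J(x,y)\min(1,|x-y|^2\ell^{-2})\,dy\le C/\ell$. If $|x|\le C\ell$ and $|x-y|\ge c_*\ell$, then $J(x,y)\le CJ(0,y)$. Together with \eqref{4-4} and \eqref{4-5}, these facts show that
\[ a\int_\Gamma J(x,y)\ph''(y)|\Theta(x)-\Theta(y)|^2dy \]
is bounded for $|x|\le C\ell$ and tends to $|z_j-\tau|^2$ uniformly for $x\in S_j$.

Consequently, the terms of $E_\ph(\Theta)$ with one factor $\ph'$ and one factor $\ph''$ tend to the first sum in \eqref{4-3}. The term with two factors $\ph''$ is at most $Ca^{-1}\int_{|x|\le C\ell}\ph''=o(\ell^n/a^2)=o(1)$. The term with two factors $\ph'$ tends to the second sum in \eqref{4-3}, by \eqref{4-4} and \eqref{4-5}. Thus $\fe_d(u_d)\to\fe(U)$. Since $\tau_d=\tau$ and $z_{j,d}=z_j$, the sequence is bounded and converges to $U$.
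\end{proof}

\section{The shift of an eigenvalue}

The following theorem is the inductive step. It is essential that the length $\rho$ of the shift does not depend on $b$, $B$ or $\eta$.

\begin{theorem}\label{step}
For every $\delta>0$ there is a number $\rho=\rho(\delta,\Sigma)>0$ with the following property. Let $b$ be admissible and vanish on $\Gamma\cap B$, where $B$ is a ball with centre on $\Gamma$. Let $\lambda_1$ be an eigenvalue of $\fa_b$ with $d_\Sigma(\lambda_1)>\delta$. Let $S_0,S_1\subset\C$ be compact sets which do not contain $\lambda_1+\rho$, with $\lambda_1\in S_1$. Let $\eta>0$, and let $p\in[1,k)$ if $n\ge3$. Then there is an admissible $b'$ with $b'-b\in C_0^\infty(\Gamma\cap B)$ such that:

{\rm a)} $\cN(S_0,\fa_{b'})\le\cN(S_0,\fa_b)$ and $\cN(S_1,\fa_{b'})<\cN(S_1,\fa_b)$;

{\rm b)} $\|T(\fa_{b'})-T(\fa_b)-K\|<\eta$ for an operator $K=1_BK1_B$ with $\|K\|\le2/|\lambda_1|$;

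{\rm c)} $\|b'-b\|_{L_p}<\eta$ if $n\ge3$.
\end{theorem}

We need two lemmas, which are proved after the theorem. The first produces a complex coupling from a chain of nodes without mass. Elimination of variables means passage to the Schur complement.

\begin{lemma}\label{chain}
There are $l$ and $c,C_0>0$, depending only on $\Sigma$, such that for each $\omega\in\C$ with $|\omega|=1$ there is a network $\fc_\omega(x,\xi,y)$ on the path $x,\xi_1,\dots,\xi_l,y$ with the following properties. Elimination of $\xi$ gives the form $\omega(x\bar y+y\bar x)$, and
\[ [\fc_\omega(x,\xi,y)]_{\theta_i}\ge c|\xi|^2-C_0(|x|^2+|y|^2)\qquad\text{for all }i.\]
\end{lemma}

The second lemma moves all zeros of a function in the unit disc towards the centre. By $\ord(G,S)$ we denote the number of zeros minus the number of poles of $G$ in $S$. By $\ord_+(G,S)$ we denote the number of zeros in $S\cap\{|\zeta|<1\}$.

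\begin{lemma}\label{rational}
Let $G$ be meromorphic in $\C$, with simple poles only and without zeros or poles on the unit circle. Assume that
\begin{equation}\label{5-1}
\max_{|\zeta|=1}|G|+\sum_{|\zeta|<1}|\operatorname{res}_\zeta G|<2 .
\end{equation}
Let finitely many compact sets $S\subset\C\setminus\{0\}$ be given. Then there are $\zeta_1,\dots,\zeta_N$ and non-zero $r_1,\dots,r_N$, with $|\zeta_j|\le2$ and $\sum|r_j|\le2$, such that
\[ F(\zeta)=\Big(G(\zeta)-\sum_j\frac{r_j}{\zeta_j-\zeta}\Big)\prod_j(\zeta_j-\zeta)\]
satisfies $\ord(F,S)\le\ord(G,S)-\ord_+(G,S)$ for each of these sets.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\theta_*=\min\theta_i$. Choose $\rho$ so small that
\begin{equation}\label{5-2}
4C_0\sqrt{3\rho}\le\sin\theta_*,\qquad 6\rho+C_0\sqrt{3\rho}\le\delta/2,\qquad 26\rho\le\delta .
\end{equation}
Put $\lambda_0=\lambda_1+\rho$. Let $D$ be an open disc about $\lambda_1$, of radius less than $\rho$, whose closure contains no other eigenvalue. Adding $\overline D$ to $S_1$ does not change $\cN(S_1,\fa_b)$, so we may assume $D\subset S_1$.

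We take the centre of $B$ as the origin. We choose first $\kappa$ by Lemma \ref{kappa}, and then $v$ and $t$ by Proposition \ref{visible}. If they are small enough, the form $\fa=\fa_{\kappa,v}+t|\tau|^2$ is $\Sigma$-coercive, and by \eqref{2-3}
\begin{equation}\label{5-3}
\|T(\fa)-T(\fa_b)\|<\eta/3,\qquad\cN(S,\fa)\le\cN(S,\fa_b)\quad(S=S_0,S_1).
\end{equation}
For $n\ge3$ we also make $\|v\|_{L_p}$ and the right-hand side of \eqref{4-2} less than $\eta/3$. The Weyl function $W$ of $\fa$ has simple poles, and one of them lies in $D$.

Choose $\rho'\in(2\rho,3\rho)$ such that $W$ has no pole on the circle $|\lambda-\lambda_0|=\rho'$, and put
\[ \zeta=(\lambda-\lambda_0)/\rho',\qquad G(\zeta)=1-g^2W(\lambda).\]
We identify sets in the $\lambda$-plane with their images in the $\zeta$-plane. Then $D$ lies in the unit disc. For all small $g>0$ the function $G$ satisfies the hypotheses of Lemma \ref{rational} and has a zero in $D$. We apply this lemma to $S_0$ and $S_1$, choose $\omega_j$ with $\omega_j^2=r_j/|r_j|$, and define
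\[ \fn=|z_0|^2+\sum_{j=1}^N\Big(\fc_{\omega_j}\big(\rho'^{1/4}|r_j|^{1/2}z_0,\ \xi^j,\ \rho'^{1/4}z_j\big)+(\lambda_0+\rho'\zeta_j)|z_j|^2\Big).\]
This network consists of $N$ paths issuing from $z_0$. Only their end points $z'=(z_1,\dots,z_N)$ are declared massive. Let $\fb$ be given by \eqref{4-1}.

\smallskip
\emph{Coercivity and norm.} Lemma \ref{chain} and \eqref{5-2} give
\[ [\fn+c_i|z'|^2]_{\theta_i}\ge\tfrac12\sin\theta_*\,|z_0|^2+\tfrac12\delta|z'|^2+c\sum_j|\xi^j|^2 .\]
These constants do not depend on $N$ or $g$. So the uncoupled form $\fa+\fn$ is $\Sigma$-coercive uniformly in $g$, while the coupling term in \eqref{4-1} has norm $O(g)$. Therefore $\fb$ is $\Sigma$-coercive for small $g$, and $T(\fb)=T(\fa+\fn)+O(g)$ by the resolvent identity.

Elimination of all $\xi^j$ turns $\fn$ into
\[ |z_0|^2+\sum_j\gamma_j(z_0\bar z_j+z_j\bar z_0)+\sum_j(\lambda_0+\rho'\zeta_j)|z_j|^2,\qquad\gamma_j^2=\rho'r_j .\]
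Eliminating $z_0$ as well, we get the matrix $\mathcal M=\lambda_0I+\rho'\operatorname{diag}(\zeta_j)-(\gamma_i\gamma_j)_{i,j}$. It satisfies
\[ \|\mathcal M-\lambda_1I\|\le\rho+4\rho'\le\delta/2\le|\lambda_1|/2 .\]
Thus, for small $g$,
\begin{equation}\label{5-4}
\|T(\fb)-T(\fa)\oplus\mathcal M^{-1}\|<\eta/3,\qquad\|\mathcal M^{-1}\|\le2/|\lambda_1| .
\end{equation}

\smallskip
\emph{Eigenvalues.} In the pencil $\fb-\lambda\|\iota\,\cdot\|^2$ we eliminate the $\xi^j$, then $z'$, then $u$. The first block has a constant non-zero determinant. The second has determinant $\prod\rho'(\zeta_j-\zeta)$. The third is the pencil of $\fa$. What remains is the scalar
\[ 1-g^2W(\lambda)-\sum_j\frac{r_j}{\zeta_j-\zeta}.\]
Multiplicities of finitely meromorphic Fredholm operator functions add under multiplication \cite{gs}. Applied to this triangular factorization, that gives the Weinstein--Aronszajn formula
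\[ \cN(S,\fb)=\cN(S,\fa)+\ord(F,S).\]
In the same way $\cN(S,\fa-g^2|\tau|^2)=\cN(S,\fa)+\ord(G,S)$. By Lemma \ref{rational} and \eqref{2-3}, for small $g$ and $S=S_0,S_1$,
\begin{equation}\label{5-5}
\cN(S,\fb)\le\cN(S,\fa-g^2|\tau|^2)-\ord_+(G,S)\le\cN(S,\fa)-\ord_+(G,S).
\end{equation}
Recall that $\ord_+(G,S_1)\ge1$.

Finally we fix $g$, apply Theorem \ref{real}, and take $b'=b_m$ with $m$ large. Assertion a) follows from \eqref{2-3}, \eqref{5-3} and \eqref{5-5}. Assertion b) follows from \eqref{2-2}, \eqref{5-3} and \eqref{5-4} (with $g$ so small that the first bound in \eqref{5-4} holds with $\eta/6$, since $\|I_m\|^2\le2$). Here $K$ is the operator with matrix $\mathcal M^{-1}$ in the orthonormal system $e_{j,m}$, extended by zero. Assertion c) follows from \eqref{4-2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $\theta_*=\min\theta_i$, $c=\frac14\sin(\theta_*/2)$ and $l\ge4\pi/\theta_*$. For $|\phi|\le\theta_*/2$ let $Q$ be the tridiagonal $l\times l$ matrix with $e^{i\phi}$ on the diagonal and $-c$ next to it. Then $[(Q\xi,\xi)]_{\theta_i}\ge2c|\xi|^2$, and
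\[ (Q^{-1})_{1l}=\frac{c^{l-1}}{\det Q},\qquad\det Q=\prod_{j=1}^l\Big(e^{i\phi}-2c\cos\frac{\pi j}{l+1}\Big).\]
As $\phi$ runs through its interval, the argument of each factor increases by at least $\theta_*/2$. So $\det Q$ takes every argument. Choose $\phi$ and $t>0$ with $-t^2(Q^{-1})_{1l}=\omega$; then $t^2\le2^lc^{1-l}$. The form
\[ \fc_\omega=(Q\xi,\xi)-2t\Re(x\bar\xi_1+y\bar\xi_l)+t^2(Q^{-1})_{11}|x|^2+t^2(Q^{-1})_{ll}|y|^2\]
has the required Schur complement. The estimate follows from $\|Q^{-1}\|\le1/(2c)$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rational}]
Choose $R>2$ such that all sets $S$ lie in the annulus $1/R<|\zeta|<R$ and $G$ has no pole on $|\zeta|=R$. Let $Z$ be the monic polynomial formed from the zeros of $G$ in $|\zeta|<1$, with multiplicities. Let $Y$ be the one formed from its poles in $|\zeta|<R$. Then $G_0=GY/Z$ is holomorphic for $|\zeta|\le R$ and has no zeros for $|\zeta|\le1$.

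For large $m$, let $\pi_m$ be the polynomial of degree less than $\deg Z$ for which $Z$ divides $\zeta^m-Y\pi_m$. It interpolates $\zeta^m/Y$ at the zeros of $Z$, so $\pi_m\to0$. Put
\[ Q=Y(Z+\pi_m),\qquad X=\frac{\zeta^m-Q}{Z},\qquad G_1=-\frac{GQ}{\zeta^m-Q}=-\frac{G_0(Z+\pi_m)}{X}.\]
Then $X$ is a polynomial, and
\begin{equation}\label{5-6}
XY(G-G_1)=\zeta^mG_0 .
\end{equation}

We have $X\to-Y$ locally uniformly in the unit disc. So $X$ has one simple zero near each pole of $G$ in this disc, and the residue of $G_1$ there tends to that of $G$. All other zeros of $X$ tend uniformly to the unit circle, near which $Q\to YZ\ne0$. At such a zero, $\zeta^m-Q$ has the derivative $Q(m-\zeta Q'/Q)/\zeta$. Hence the zero is simple, and the residue of $G_1$ there is $-\zeta G(\zeta)/(m+O(1))$. There are at most $m$ such zeros.

Let $\zeta_j$ be all zeros of $X$, and let $\sum r_j/(\zeta_j-\zeta)$ be the sum of the corresponding principal parts of $G_1$. For large $m$ we have $r_j\ne0$ and $|\zeta_j|\le2$, and \eqref{5-1} gives $\sum|r_j|\le2$.

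The difference $G_2=G_1-\sum r_j/(\zeta_j-\zeta)$ is the Cauchy integral of $G_1$ over $|\zeta|=R$. Hence $G_2=O(R^{-m})$ locally uniformly in $|\zeta|<R$. Also $|X|\le C\max(1,|\zeta|)^m$ there; inside the unit disc this follows from the maximum principle. By \eqref{5-6},
\[ \pm\zeta^{-m}YF=G_0+\zeta^{-m}XYG_2\ \longrightarrow\ G_0\]
locally uniformly in $1/R<|\zeta|<R$. Hurwitz's theorem now gives, for large $m$,
\[ \ord(F,S)\le\ord(G_0/Y,S)=\ord(G,S)-\ord(Z,S).\qedhere\]
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{main} and \ref{smooth}]
We start with $b_0=0$ and $\Sigma=\{(\theta_1,0)\}$. We construct $b_1,b_2,\dots$ by repeated application of Theorem \ref{step}, and write $T_m=T(\fa_{b_m})$. The steps are grouped into stages $R=1,2,\dots$. At the beginning of stage $R$ there is no eigenvalue with $\Re\lambda\le R-1$, and at its end there is none with $\Re\lambda\le R$.

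\smallskip
\emph{Description of stage $R$.} First we add to $\Sigma$ a pair $(1/R,c)$, with $c$ so large that the current smooth coefficient remains admissible. This is possible by the trace inequality. The set
\[ \Pi=\{\lambda:d_\Sigma(\lambda)\ge0,\ \Re\lambda\le R\}\]
is compact. Choose $\delta>0$ such that $d_\Sigma>\delta$ at the finitely many eigenvalues in $\Pi$, and let $\rho=\rho(\delta,\Sigma)$. For real $t$ put
\begin{align*}
S_0(t)&=\{\lambda\in\Pi:\Re\lambda\le t\ \text{ or }\ d_\Sigma(\lambda)\le\delta\},\\
S_1(t)&=\{\lambda\in\Pi:\Re\lambda\le t+\rho\}.
\end{align*}
Suppose that $S_0(t)$ contains no eigenvalue, as is the case for $t=R-1$. If $\lambda_1\in S_1(t)$ is an eigenvalue, then $\Re\lambda_1>t$ and $d_\Sigma(\lambda_1)>\delta$. Hence $\lambda_1+\rho$ lies in neither of the two sets. Theorem \ref{step} then reduces the number of eigenvalues in $S_1(t)$ and creates none in $S_0(t)$.

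After finitely many steps both sets are free of eigenvalues, and so is $S_0(t+\rho)$. We replace $t$ by $t+\rho$ and continue. As $\rho$ is fixed during the stage, we reach $t\ge R$ after finitely many steps, and the stage ends.

\smallskip
\emph{Choice of the balls and tolerances.} The operator $T_m$ is compact from $H$ to $H^1(M)$, and $\cD_{b_m}$ is dense in $H^1(M)$. So after step $m$ we can fix a finite set $\mathcal F_m\subset\cD_{b_m}$ such that for each $f$ with $\|f\|\le1$ there is a $u\in\mathcal F_m$ with
\begin{equation}\label{6-1}
\|u-T_mf\|\le2^{-m},\qquad|\fa_{b_m}(u)|\le\|T_m\|+1 .
\end{equation}
For step $m$ we choose a ball $B_m\subset B(x^0,2^{-m})$ with centre on $\Gamma$ and $\Gamma\cap B_m\subset\Gamma_0$. We require that its closure avoid $x^0$, the earlier balls, and the supports of all functions in the earlier sets $\mathcal F_i$. This is possible because these balls and supports stay away from $x^0$. We take $\eta\le2^{-m}$. If $n\ge3$, we use exponents $p_m\ge p_0$ increasing to $k$, and take $\eta$ so small that $\|b_m-b_{m-1}\|_{L_p}<2^{-m}\eps$ for $1\le p\le p_m$.

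Stopping after a sufficiently late stage, we obtain Theorem \ref{smooth}.

\smallskip
\emph{The limit.} There are infinitely many steps, since a problem with a smooth coefficient has eigenvalues. The sequence $b_m$ is locally eventually constant on $\Gamma\setminus\{x^0\}$. Its limit $b$ is smooth there, vanishes outside $\Gamma_0$, and satisfies c). Every $u\in\cD_b$ belongs to $\cD_{b_m}$ for large $m$. No pair is ever removed from $\Sigma$, so $b$ is sectorial and satisfies a).

The operators $K_m$ from Theorem \ref{step} b) act in the mutually orthogonal subspaces $L_2(M\cap B_m)$. During stage $R\ge2$ we have $\|K_m\|\le2/(R-1)$, and every stage is finite. Hence $\sum K_m$ converges in norm, and $T_m$ converges in norm to a compact operator $T$. At the end of stage $R$ the spectral radius of $T_m$ is at most $1/R$. A non-zero eigenvalue of $T$ would be a limit of eigenvalues of $T_m$. Therefore $T$ is quasinilpotent.

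It remains to show that $T=(L_b+\eps)^{-1}$. For $u\in\cD_b$ we have $T(-\Delta+\eps)u=u$, since the same holds with $T_m$ for large $m$. So $T$ has dense range. Its numerical range lies in the closed sector $|\arg\lambda|\le\theta_1$, whence $\ker T=\ker T^*=\{0\}$. Thus $T^{-1}$ is an m-sectorial extension of $(-\Delta+\eps)|_{\cD_b}$.

By the choice of the balls, $\mathcal F_m\subset\cD_b$, and $\fa_b=\fa_{b_m}$ on $\mathcal F_m$. By \eqref{6-1}, every $Tf$ is therefore the limit in $H$ of a sequence from $\cD_b$ on which $\fa_b$ is bounded. Such a limit belongs to the domain of the closure of the form (\cite{kato}, Theorem VI.1.16). The Friedrichs extension is the only m-sectorial extension whose domain lies in this form domain (\cite{kato}, Theorem VI.2.11). Hence $T^{-1}=L_b+\eps$, and
\[ (L_b-\lambda)^{-1}=T\big(I-(\lambda+\eps)T\big)^{-1}\qquad\text{for all }\lambda\in\C .\]
Finally, the local a priori estimate for the Robin problem shows that $T_mf\to Tf$ in $H^2$ away from $x^0$. This completes the proof of b).
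\end{proof}

\section*{Appendix. Parabolic problems and operator pencils}
\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout the Appendix, $b$ is the coefficient from Theorem \ref{main}. The heat equation can be stabilized at any prescribed exponential rate by a feedback which depends on the rate and uses the state in the whole domain; see \cite{xiang} and the references there. The condition $\partial_\nu u=-bu$ is a single feedback which achieves all rates at once. At each point of $\Gamma_0$ it uses only the value of $u$ at that point.

\begin{theorem}
The problem
\[ u_t=\Delta u\ \text{ in }M,\qquad\partial_\nu u+bu=0\ \text{ on }\Gamma\setminus\{x^0\}\]
is governed by the compact analytic semigroup $e^{-tL_b}$ of angle $\pi/2$. For every $R>0$ there is a constant $C_R$ with
\[ \|e^{-tL_b}\|\le\min\big(e^{\eps t},\,C_Re^{-Rt}\big)\qquad(t\ge0).\]
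\end{theorem}

\begin{proof}
Analyticity and the first bound follow from \eqref{2-1} and Theorem \ref{main} a). Compactness follows from that of the resolvent. The growth bound of an analytic semigroup equals the spectral bound of its generator, which here is $-\infty$.
\end{proof}

Now let $m>\mu>0$ be integers, and consider
\begin{equation}\label{A-1}
A(\lambda)=(\lambda^2-\Delta)^{m-\mu}(-\Delta)^\mu,\qquad
B_j=\begin{cases}\Delta^{j-1},&1\le j\le\mu,\\(\partial_\nu+b)\Delta^{j-1},&\mu<j\le m.\end{cases}
\end{equation}
With $L_D$ the Dirichlet Laplacian, the operator of this problem under homogeneous boundary conditions is $(L_b+\lambda^2)^{m-\mu}L_D^\mu$.

\begin{theorem}
The principal parts of \eqref{A-1} are smooth and satisfy, at every point, the conditions of regular degeneration and of $N$-ellipticity with parameter of \cite{dmv}, Section {\rm2}. The operator of the problem is bijective for every $\lambda\in\C$, so the pencil has no eigenvalues.
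\end{theorem}

\begin{proof}
The principal parts do not contain $b$. The interior symbol is $(\lambda^2+|\xi|^2)^{m-\mu}|\xi|^{2\mu}$. The boundary layer polynomial $(1+\tau^2)^{m-\mu}$ has $m-\mu$ roots in the upper half-plane. On the half-line, both the full and the reduced problem split into successive second order Neumann and Dirichlet problems, which are uniquely solvable. The polynomials $\tau^{2j-1}$, $\mu<j\le m$, are linearly independent modulo $(\tau-i)^{m-\mu}$. These are the conditions of \cite{dmv}. Each factor of $(L_b+\lambda^2)^{m-\mu}L_D^\mu$ is bijective, by Theorem \ref{main} b) and the invertibility of $L_D$.
\end{proof}

\end{document}
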